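\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cone}{\mathcal{C}_+}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\begin{center}
{\large\bf Covariant Collapse in Trace Time, and the Emergence of Space-time Structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf ABSTRACT}
\bigskip

\noindent It has been proposed that wave-function collapse becomes compatible with relativity when time is an operator and the coordinates do not commute, and that classical space-time emerges from such collapse. We construct a dynamics in $3+1$ dimensions for which this can be proved. It is exactly Poincar\'e covariant, creates no tachyons, leaves the vacuum stable and heats matter at a finite rate. Its one-particle master equation reduces to that of Continuous Spontaneous Localization. The collapses select branches according to the Born rule, and those of a free particle trace out a time-like world line whose proper time is the evolution parameter, with errors bounded uniformly in time. We then prove a sharp inequality for every covariant law acting on a massive body. A collapse which transfers momentum displaces the body by at least its Compton wavelength, in root mean square, and the excess over this minimum obeys an uncertainty relation with the change of rest mass. An estimate of the resulting nuclear heating strongly disfavours such laws when they act on single nucleons at the conventional rate.

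\section{Introduction}

Collapse models make the reduction of the wave-function a physical process, and it has proved hard to reconcile this process with relativity. \citet{Singh17} proposed that the fault lies with classical space-time. In his picture time is an operator, and states evolve in a Lorentz invariant parameter $s$, the trace time. Collapse is to be covariant once the coordinates cease to commute, and classical events, light cones and proper time are to emerge from it. The argument was offered as heuristic. No covariant collapse law was given, and it was left open whether collapse in trace time must single out a frame.

Here we show that no frame is needed, and we determine the cost of doing without one. Section II reviews the existing models and explains why commuting coordinates fail. In Section III we construct a covariant law. To our knowledge it is the first operator-time model which localises a single particle, excludes tachyons, and has the standard non-relativistic limit. In Section IV we derive from it the Born rule, time-like ordering and proper time. Section V is independent of the model. There we prove that every covariant evolution of a body of mass $m$ obeys
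\begin{equation}
(m^2\sigma_x^2-P)\,\sigma_m^2\ \ge\ \tfrac14\langle|\bq|\rangle^2,\qquad m^2\sigma_x^2\ \ge\ P,
\label{main}
\end{equation}
and that these bounds are optimal. Here $P$ is the probability of a momentum transfer, $\bq$ is the transfer in the rest frame, and $\sigma_x$ and $\sigma_m$ are the root mean square changes of position and rest mass. We use $\hbar=c=1$.

Our collapse law is postulated, as other such laws are. We do not derive it from the matrix dynamics of \citet{Adler04}, and we do not construct a local quantum field theory.

\section{Collapse Models and Relativity}

For one particle of mass $m_0$, the jump model of \citet{GRW} and Continuous Spontaneous Localization (CSL) \citep{GPR} have the same master equation,
\begin{equation}
\frac{\D\rho}{\D t}=-i\Big[\frac{\bp^2}{2m_0},\rho\Big]+\lambda\big(\E\,e^{i\bq\cdot\mathbf x}\rho\,e^{-i\bq\cdot\mathbf x}-\rho\big).
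\label{csl}
\end{equation}
The components of $\bq$ are independent centred Gaussians of variance $1/(2r_C^2)$, so the energy grows at the rate $3\lambda/(4m_0r_C^2)$. Conventional values for a nucleon are $\lambda\approx10^{-17}\,{\rm s}^{-1}$ and $r_C\approx10^{-5}$ cm; see \citet{Bassi13} for a review.

\subsection{Relativistic Collapse Models}

On ordinary space-time, \citet{Myrvold17} showed that a Markovian law with a stable vacuum, local evolution operators and only standard fields is deterministic. The models of \citet{Tumulka06,Tumulka20} use a fixed number of distinguishable particles, and that of \citet{Bedingham11} uses a non-standard field. \citet{Jones21} give up microcausality. \citet{Gundhi25} obtain a master equation with an additional normal ordering rule, and the flash model of \citet{Piccione26} uses an evolution which is not positive on all states.

Closer to our subject are models with a time operator, in the tradition of \citet{Stueckelberg41}. \citet{Pearle15} collapses the space-time density of particles whose four-momenta take all real values. He finds an unacceptable spreading of the nucleon mass when the smearing length is $r_C$. \citet{Singh18} proposed spontaneous localisation in time as well as space, and the covariance of the resulting records remains an open requirement in his recent work \citep{Singh26}. The closest construction is that of \citet{BP25}. It is Poincar\'e covariant, and treats distinguishable particles in one space dimension, with squared masses and squared intervals as collapse operators. It does not localise a single particle, and it allows tachyons.

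\subsection{The Difficulty with Commuting Coordinates}

We use the signature $(+,-,-,-)$. A spinless particle on operator space-time has a wave-function $\psi(p)\in L^2(\mathbb R^4)$ and coordinates $x^\mu=-i\partial/\partial p_\mu$. Translations act as $e^{ip\cdot a}$. Physical states have no tachyonic or negative energy part, so they belong to
\[
\mathcal H=L^2(\Cone,\D^4p),\qquad \Cone=\{p:\ p^0>|\bp|\}.
\]
We write $m=\sqrt{p^2}$ and $u=p/m$, and take the free trace-time Hamiltonian to be $H=-m$, so that $\D x^\mu/\D s=u^\mu$.

A variant of Pauli's argument about time operators shows that \emph{a bounded real function $A(x_1,\dots,x_N)$ which preserves $\mathcal H^{\otimes N}$ is constant}. Being self-adjoint, $A$ commutes with the projector onto momenta in $\Cone^N$. It also commutes with momentum shifts, and hence with the projectors onto all translates of $\Cone^N$. The rational translates separate points and so generate the Borel sets. Thus $A$ commutes with all momenta, and is constant.

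Any non-trivial collapse step which multiplies the state by such a function therefore takes some physical states out of $\mathcal H^{\otimes N}$. This applies to Pearle's density and to the intervals of Bedingham and Pearle.

\section{Collapse without classical time}

We use instead the part of $x$ orthogonal to the particle's own velocity. Let $X^\mu$ be the symmetrised product of $\eta^{\mu\nu}-u^\mu u^\nu$ and $x_\nu$, and let $\mathcal D=\frac12(x\cdot p+p\cdot x)$. Direct computation gives
\[
[X^\mu,X^\nu]=\frac{i}{m^2}(x^\mu p^\nu-x^\nu p^\mu),\qquad m^2X\cdot X=\nabla_u^2+\tfrac94 ,
\]
where $\nabla_u^2$ is the Laplacian on the velocity hyperboloid. These coordinates are of the type introduced by \citet{Snyder47}, and the use of $-\nabla_u^2/m^2$ as a squared distance goes back to \citet{Kadyshevsky68}. Unlike $x\cdot x$, the invariant $m^2X\cdot X$ is bounded above, so a Gaussian can be formed from it. Our jump operator centred at the origin is proportional to $m\exp(\alpha^2m^2X\cdot X-\beta^2\mathcal D^2)\,m$, with parameters $0<\alpha,\beta\le1$. We define it by its kernel, which contains the heat kernel of hyperbolic space.

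\subsection{The Jump Operator}

For $p,p'\in\Cone$ put $\ell=\ln(m'/m)$ and $\cosh\chi=u\cdot u'$. For $z\in\mathbb R^4$ define
\begin{align}
k(p',p)&=\frac{e^{-\beta^2}}{2\pi\sqrt{\alpha^3\beta}}\;\frac1{mm'}\,\frac{\chi}{\sinh\chi}\,
\exp\Big(-\frac{\chi^2}{4\alpha^2}-\frac{\ell^2}{4\beta^2}\Big),\label{kernel}\\
(K_z\psi)(p')&=\frac1{(2\pi)^2}\int\D^4p\;e^{i(p'-p)\cdot z}\,k(p',p)\,\psi(p).\label{jump}
\end{align}
The kernel is real, symmetric and Lorentz invariant. Extended by zero outside the cone it is smooth in each argument, because the Gaussians dominate all powers of $e^{|\ell|}$ and $e^\chi$. No boundary terms will arise.

In the rest frame of $p$ write $u'=(\cosh\chi,\bn\sinh\chi)$. Since $\D^4p'=m'^4\sinh^2\chi\,\D\ell\,\D\chi\,\D\Omega$,
\begin{equation}
k(p',p)^2\,\D^4p'=\frac{e^{-(\ell-2\beta^2)^2/2\beta^2}}{(2\pi\beta^2)^{1/2}}\,\D\ell\;\;
\frac{e^{-\chi^2/2\alpha^2}}{(2\pi\alpha^2)^{3/2}}\,\chi^2\D\chi\,\D\Omega .
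\label{law}
\end{equation}
This is a probability law, in which $\ell$ and $\chi\bn$ are independent Gaussians. We denote its expectation by $\E_p$. Plancherel's theorem in $z$ gives
\begin{equation}
\int\D^4z\,|(K_z\psi)(p')|^2=\int\D^4p\;k(p',p)^2|\psi(p)|^2,\qquad
\int\D^4z\,\|K_z\psi\|^2=\|\psi\|^2 .
\label{norm}
\end{equation}
Thus $(V\psi)(z)=K_z\psi$ defines an isometry into $L^2(\mathbb R^4;\mathcal H)$, and on average a jump moves the momentum by one step of the Markov chain (\ref{law}). Classical walks of this kind were studied by \citet{Dudley66}. Covariant measurements of events appear in \citet{Toller99} and \citet{Brody21}, and momentum dependent jumps in the non-relativistic model of \citet{Smirne14}.

We shall need some moments of $\xi^\mu=\partial\ln k/\partial p_\mu$ and $\xi'^\mu=\partial\ln k/\partial p'_\mu$. Let $|y|_u^2=2(u\cdot y)^2-y\cdot y$ be the Euclidean norm in the rest frame of $u$. Under a change of frame,
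\begin{equation}
|y|_{u_1}\le2\,(u_1\cdot u_2)\,|y|_{u_2}.
\label{frame}
\end{equation}
With $b=1/\chi-\coth\chi-\chi/2\alpha^2$, differentiation gives, in the rest frame of $p$,
\begin{align*}
m\xi&=\big(\ell/2\beta^2-1,\ b\,\bn\big),\\
m\xi'&=-e^{-\ell}(1+\ell/2\beta^2)(\cosh\chi,\ \bn\sinh\chi)-e^{-\ell}b\,(\sinh\chi,\ \bn\cosh\chi).
\end{align*}
Put $\omega=2+3/(4\alpha^2)+1/(4\beta^2)$, and let $C$ denote absolute constants. Then
\begin{gather}
\E_p\,\xi=\E_p\,\xi'=0,\qquad \E_p\,m'^{-2}=e^{-2\beta^2}m^{-2},\label{mom1}\\
\E_p|\xi|_u^2=\frac{\omega-1}{m^2},\qquad
\E_p|\xi'|_{u'}^2=\frac{e^{-2\beta^2}\omega}{m^2},\qquad
\E_p|\xi+\xi'|_u^2\le\frac C{m^2}\Big(\frac\alpha\beta+\frac\beta\alpha\Big)^2.\label{mom2}
\end{gather}
The means vanish because $\int k^2\D^4p'=1$ and because $2k^2\xi'$ is a total derivative. For the second moments, let $\varphi\propto\chi e^{-\chi^2/4\alpha^2}$ be normalised on $(0,\infty)$. Integration by parts gives
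\[
\E_pb^2=\int(\varphi'-\varphi\coth\chi)^2\D\chi=1+\int\varphi'^2\D\chi=1+\frac3{4\alpha^2}.
\]
The integrals over $\ell$ are Gaussian: the weight $e^{-2\ell}$ has mean $e^{-2\beta^2}$ and shifts the mean of $\ell$ to zero. For the last bound put $\nu=1-e^{-\ell}\cosh\chi$, so that
\begin{equation}
m(\xi+\xi')=\Big(\frac{\ell\nu}{2\beta^2}+\nu-2-e^{-\ell}b\sinh\chi,\ \
\Big[b\nu-e^{-\ell}\Big(1+\frac\ell{2\beta^2}\Big)\sinh\chi\Big]\bn\Big).
\label{sum}
\end{equation}
In every $L^r$ norm with $r<\infty$ we have $e^{-\ell}=O(1)$, $\ell=O(\beta)$, $\sinh\chi=O(\alpha)$, $b=O(1/\alpha)$ and $\nu=O(\beta+\alpha^2)$. H\"older's inequality completes the proof of (\ref{mom2}).

\subsection{The Dynamics and its Non-relativistic Limit}

Let $H$ be any self-adjoint, Poincar\'e invariant Hamiltonian which conserves particle number. For distinguishable particles we use a \emph{jump law}. Each particle is hit at Poisson times of rate $\lambda$ in $s$. The state becomes $K_z\psi/\|K_z\psi\|$, where the \emph{flash} $z$ has probability density $\|K_z\psi\|^2$.

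For identical particles we use a \emph{continuous law}. Take a real orthonormal basis $e_n$ of $L^2(\mathbb R^4)$, set $K_n=\int\D^4z\,e_n(z)K_z$, and let $A_n=\sum_iK_n^{(i)}$ be the corresponding one-body operator on Fock space. With independent Wiener processes $W_n$,
\begin{equation}
\D\psi=\Big[-iH\D s+\sqrt\lambda\sum_n(A_n-\langle A_n\rangle)\D W_n-\frac\lambda2\sum_n(A_n-\langle A_n\rangle)^2\D s\Big]\psi .
\label{fock}
\end{equation}

\medskip\noindent{\bf Result 1.} {\it For states of bounded particle number, both laws define Poincar\'e covariant processes for all $s\ge0$. All momenta stay in $\Cone$, and no particles are created from the vacuum. For free particles the one-particle density matrix and the mean four-momentum, if initially finite, obey
\begin{gather}
\frac{\D\rho}{\D s}=i[m,\rho]+\lambda\Big(\sum_nK_n\rho K_n-\rho\Big),\label{master}\\
\langle p^\mu\rangle_s=e^{\lambda(\theta-1)s}\langle p^\mu\rangle_0,\qquad \theta=(1+\alpha^2)\,e^{(\alpha^2+5\beta^2)/2}.\label{heat}
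\end{gather}
Restore $c$ and set $\alpha^{-1}=\sqrt2\,m_0cr_C$ and $\beta^{-1}=\sqrt2\,m_0c^2\tau_C$. Let $c\to\infty$ with $\tau_C\to0$ and $c\tau_C\to\infty$. Suppose that initially the reduced state of $(\mathbf x,\bp)$ is fixed and $m\to m_0$ in probability. Then the expectations of all Weyl operators of $(\mathbf x,\bp)$ converge to those given by (\ref{csl}) at $t=s$.}

\medskip
To prove this, note that $K_n=(\langle e_n|\otimes1)V$ is bounded. It is self-adjoint because $k$ is real and symmetric, and (\ref{norm}) says that $\sum K_n^2=1$. By the Cauchy--Schwarz inequality, $\sum A_n^2\le N^2$ on the $N$-particle sector. In the interaction picture the linear form of (\ref{fock}) therefore has bounded coefficients. Such an equation has a unique solution whose squared norm is a martingale; using this martingale as a probability density, and normalising, gives a solution of (\ref{fock}) \citep{BH95}. The jump law exists by (\ref{norm}).

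A Poincar\'e transformation $g$ takes $K_z$ to $K_{gz}$. It thus acts on the $K_n$ by an orthogonal matrix, which leaves the law of the noise unchanged. This proves covariance. The $K_n$ act within $\mathcal H$, and the $A_n$ annihilate the vacuum.

The ensemble generator of (\ref{fock}) contains $-\frac\lambda2\sum[A_n,[A_n,\,\cdot\,]]$. It takes a one-body observable $O$ to the one-body observable $\lambda(\sum K_nOK_n-O)$, as does the jump law. This gives (\ref{master}). By isotropy $\E_p\,p'=(\E_pe^\ell)(\E_p\cosh\chi)\,p=\theta p$, and averaging over the number of jumps gives (\ref{heat}).

For the limit consider observables $e^{i\boldsymbol\kappa\cdot\mathbf x}f(p)$ with $f$ bounded, and write $\kappa=(0,\boldsymbol\kappa)$. Free evolution and a jump act on them, respectively, by
\[
f\mapsto f\exp\Big(is\,\frac{|\bp+\boldsymbol\kappa|^2-|\bp|^2}{m(p+\kappa)+m(p)}\Big),\qquad
f\mapsto\int\D^4p'\,k(p'+\kappa,p+\kappa)\,f(p')\,k(p',p).
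\]
Say that uniformly bounded functions $f_c$ converge to a continuous $f(\bp)$ if $f_c(p_c)\to f(\bp)$ whenever $\bp_c\to\bp$ and $m(p_c)\to m_0$. The first map preserves this convergence, and its limit is the free Schr\"odinger evolution. In the second, replace $k(p'+\kappa,p+\kappa)$ by $k(p',p)$. Integrating the derivative along the shift, and using Cauchy--Schwarz and the last bound in (\ref{mom2}), we see that the error is of order
\[
\frac{|\boldsymbol\kappa|}{m_0c}\Big(\frac\alpha\beta+\frac\beta\alpha\Big)
=|\boldsymbol\kappa|\Big(\frac{\tau_C}{m_0r_C}+\frac{r_C}{m_0c^2\tau_C}\Big)\longrightarrow0 .
\]
What remains is $\E_{p_c}f_c(p')$. By (\ref{law}) it tends to $\E f(\bp+\bq)$, with $\bq$ as in (\ref{csl}). Hence each term of the expansion in the number of jumps converges, and the Poisson weights dominate the series. This proves Result 1. In the same limit $\lambda(\theta-1)m_0c^2\to3\lambda/(4m_0r_C^2)$, which is the CSL heating rate.

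\section{Non-locality and the emergence of space-time structure}

In this section we use the jump law. Consider first a body of $N$ particles, with arbitrary interactions. Its first flash occurs after a mean trace time $1/(N\lambda)$. Suppose that at this moment the normalised state is $\Psi=c_1\Psi_1+c_2\Psi_2$, with orthonormal branches centred at events $a_1$ and $a_2$. Precisely, suppose that in some frame, with Euclidean norm $|\cdot|$,
\[
\big\langle|x_i-a_j|^2+4\omega(u_i^0)^2/m_i^2\big\rangle_{\Psi_j}\le R^2
\]
for every particle $i$ and for $j=1,2$. The separation may be space-like or time-like. Let $d=|a_1-a_2|$, and let $Z_j$ be the half-space of points nearer to $a_j$.

In (\ref{jump}), multiplication by $z-a_j$ replaces $k\psi$ by $k(x-a_j)\psi-i\xi k\psi$. The cross term in the squared norm vanishes by (\ref{mom1}). Equations (\ref{frame}) and (\ref{mom2}) then give $\E|z-a_j|^2\le R^2$ in branch $j$. By Chebyshev's inequality the part of $V\Psi_j$ outside $Z_j$ has norm at most $2R/d$, and so
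\begin{equation}
\|1_{Z_j}V\Psi-c_jV\Psi_j\|\le2\sqrt2\,R/d .
\label{born}
\end{equation}
Up to this error, the flash falls in $Z_j$ with probability $|c_j|^2$ and leaves the whole body in branch $j$. This is the Born rule with the usual amplification, now for localisation in time as well as in space.

A flash of one particle thus reduces the state of its entangled partners. It does so at a value of $s$, without reference to any hypersurface. If two groups of particles do not interact, the law of the flashes of one group depends only on its reduced state, by (\ref{norm}). Entanglement therefore cannot be used to signal.

Nothing in the jump law confines a flash to the light cone of an earlier one: $z$ ranges over all of $\mathbb R^4$. We now show that causal order and proper time nevertheless appear in the flashes.

\medskip\noindent{\bf Result 2.} {\it Let a free particle start in any state with $L^2=\omega\langle m^{-2}\rangle<\infty$. Fix the jump times $s_1<s_2<\cdots$, and let $z_1,z_2,\dots$ be the flashes.

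(a) For $s_j\le s<s_{j+1}$, the mean square of $x-z_j-(s-s_j)u$ in the rest-frame norm $|\cdot|_u$, averaged over the flashes, equals $e^{-2j\beta^2}L^2$.

(b) Let $j,n\ge1$, $n(\alpha^2+\beta^2)\le1$ and $0<\epsilon<1$. Put $Y=z_{j+n}-z_j$ and $\Delta=s_{j+n}-s_j$. Then $Y$ is future time-like and $|\sqrt{Y\cdot Y}-\Delta|\le\epsilon\Delta$, except with probability at most}
\begin{equation}
\frac C{\epsilon^2}\Big(n\alpha^2+\frac{L^2}{\Delta^2}\Big).
\label{cone}
\end{equation}

\medskip
In (a) the mean square of a vector operator $y$ means $\int(2u_\mu u_\nu-\eta_{\mu\nu})\overline{y^\mu\psi}\,y^\nu\psi\,\D^4p$. Free evolution adds $(s-s_j)u$ to $x$, so we may take $s=s_j$. Applying $x-z$ to (\ref{jump}) replaces $k$ by $-i\xi'k$. By Plancherel's theorem the quantity sought is $\E_p|\xi'|^2_{u'}$, averaged over the momentum before the jump. Equations (\ref{mom1}) and (\ref{mom2}) give (a).

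For (b), average over the earlier flashes and decompose the state before jump $j$ into pure states $\psi$. Relabel the flashes $z_1,\dots,z_{n+1}$, and put $y_l=z_{l+1}-z_l$ and $\Delta_l=s_{l+1}-s_l$. Up to a phase, the amplitude for these flashes and a final momentum $p_{n+1}$ is
\[
\int\prod_{l=0}^n\frac{\D^4p_l}{(2\pi)^2}\;e^{-ip_0\cdot z_1-i\sum_{l=1}^n(p_l\cdot y_l-m_l\Delta_l)}\,\mathcal A\,\psi(p_0),
\qquad \mathcal A=\prod_{l=1}^{n+1}k(p_l,p_{l-1}).
\]
Integrating its squared modulus over $z_1$ shows that the law of $Y=\sum y_l$ is a mixture, with weight $|\psi(p_0)|^2$, of laws which depend covariantly on $p_0$. The event in (b) is Lorentz invariant. We may therefore fix $p_0$ and work in its rest frame, with $|\cdot|=|\cdot|_{u_0}$.

Multiplication by $Y$ acts inside the integral as $-i\sum_{l=1}^n\partial/\partial p_l$. Since $\mathcal A$ is real,
\begin{equation}
\E|Y-\Delta u_0|^2=\E\Big|\sum_{l=1}^n\Delta_l(u_l-u_0)\Big|^2
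+\E\Big|\xi'_1+\sum_{l=2}^n(\xi_l+\xi'_l)+\xi_{n+1}\Big|^2 .
\label{split}
\end{equation}
The expectations on the right refer to the classical chain with density $\mathcal A^2$, and $\xi_l,\xi'_l$ belong to its $l$th step.

Put $\gamma_l=u_l\cdot u_0$. By isotropy each step multiplies $\E\gamma_l^2-\frac14$ by $1+\frac43\E\sinh^2\chi\le1+C\alpha^2$. Hence $\E\gamma_l^2-1\le Cn\alpha^2$ for $l\le n$. As $|u_l-u_0|^2\le2(\gamma_l^2-1)$, the first term of (\ref{split}) is at most $Cn\alpha^2\Delta^2$.

The summands in the second term are martingale differences, by (\ref{mom1}), and so are orthogonal. The masses and velocities of the chain are independent, which gives $\E(\gamma_l^2/m_l^2)\le C/p_0^2$. Also $(\alpha/\beta+\beta/\alpha)^2\le4(\alpha^2+\beta^2)\omega$. By (\ref{frame}) and (\ref{mom2}), each middle summand contributes at most $C(\alpha^2+\beta^2)\omega/p_0^2$. Each end contributes at most $C\omega/p_0^2$, where for the first we write $\xi'=(\xi+\xi')-\xi$. The total is at most $C\omega/p_0^2$. Its average over $p_0$ is at most $CL^2$ for every $j$, again by (\ref{mom1}).

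Finally, if $|Y-\Delta u_0|\le\epsilon\Delta/2$, then $Y^0-|\mathbf Y|\ge(1-\epsilon)\Delta$ and $Y^0\le(1+\epsilon)\Delta$, so the event in (b) occurs. Chebyshev's inequality gives (\ref{cone}).

For a mass near $m_0$ and small $\alpha,\beta$ we have $L^2\approx(3r_C^2+\tau_C^2)/2$. Since $n$ is typically $\lambda\Delta$, the error is small for $L\ll\Delta\ll1/[\lambda(\alpha^2+\beta^2)]$. On these scales the order in trace time is the causal order, and trace time is the proper time between flashes. The bound does not deteriorate with the age of the process, and does not depend on the initial spread in position or velocity.

\section{A limit on every covariant collapse law}

Our jumps have two side effects which are absent from (\ref{csl}). They change the rest mass, and they displace the particle. We now show that neither can be removed.

Consider any isolated massive body, with Hilbert space $L^2(\Cone;\mathfrak h)$. The separable space $\mathfrak h$ carries its spin and internal structure. Lorentz transformations act by $(U(\Lambda)\psi)(\Lambda p)=\mathsf R(\Lambda,p)\psi(p)$, where $\mathsf R$ is the Wigner rotation, equal to $1$ for a pure boost from rest. We allow coordinates $x^\mu=-i\partial/\partial p_\mu+w^\mu(p)$, with any self-adjoint $w^\mu(p)$ whose spatial part vanishes at rest. This includes the usual covariant centre of mass.

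Let $\Phi$ be a completely positive, trace preserving map which commutes with Poincar\'e transformations. It may describe one jump, or the ensemble evolution over a finite trace time. No Markov property is assumed. By the covariant Stinespring theorem \citep{Scutaru79}, $\Phi(\rho)={\rm Tr}_{\mathcal K}V\rho V^\dagger$, where $V$ is an isometry with $VU=(U\otimes U')V$ and $U'$ is a continuous unitary representation on a separable space $\mathcal K$. Write its translations as $e^{-iQ\cdot a}$, so that $Q$ is the momentum given to the body.

We use translation covariance in the manner of \citet{Holevo96}. Extend wave-functions by zero, set $\mathsf R=1$ outside the cone, and let $S$ be the unitary which shifts $p$ by $Q$. Then $S^\dagger V$ commutes with all functions of $p$. It is therefore multiplication by isometries $F(p):\mathfrak h\to\mathfrak h\otimes\mathcal K$. Lorentz covariance reads
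\begin{equation}
F(\Lambda p)\,\mathsf R(\Lambda,p)=U'(\Lambda)\,\mathsf R(\Lambda,p+Q)\,F(p).
\label{cov}
\end{equation}
At first this holds for each $\Lambda$ and almost every $p$. Let $p_m=(m,\mathbf 0)$. By Fubini's theorem and the composition law of Wigner rotations, for almost every $m$ the function
\[
\Lambda\mapsto\mathsf R(\Lambda,p_m+Q)^{-1}U'(\Lambda)^{-1}F(\Lambda p_m)\mathsf R(\Lambda,p_m)
\]
is almost everywhere invariant under left translations, and so is almost everywhere constant. After changing $F$ on a null set, (\ref{cov}) holds everywhere on these mass shells.

Fix such an $m$ and a unit vector $\phi\in\mathfrak h$, and put $f=F(p_m)\phi$. From now on $\langle\cdot\rangle$ is the average over the distribution of the transfer $Q=q$ in $f$. Define
\[
P={\rm Prob}(q\ne0),\qquad \delta=\frac{(p_m+q)^2-m^2}{2m}=q^0+\frac{q\cdot q}{2m},\qquad \sigma_m^2=\langle\delta^2\rangle .
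\]
To first order $\delta$ is the change of rest mass. Following \citet{Ozawa03}, we measure the disturbance of position by $x^iV-Vx^i$. At rest, $S^\dagger(x^iV-Vx^i)$ takes $\phi$ to $ig_i/m$, where
\begin{equation}
g_i=m\frac{\partial(F\phi)}{\partial p^i}(p_m)-im\,w^i(p_m+Q)f,\qquad
\sigma_x^2=\frac1{m^2}\sum_{i=1}^3\|g_i\|^2 .
\label{dist}
\end{equation}
We set $\sigma_x=\infty$ if these vectors do not exist. Free motion has $\sigma_x=0$, and the jumps in (\ref{csl}) likewise commute with position.

\medskip\noindent{\bf Result 3.} {\it For every covariant $\Phi$, almost every $m$ and every $\phi$, one has $m^2\sigma_x^2\ge P$. If $\sigma_x$ and $\sigma_m$ are finite, then}
\begin{equation}
(m^2\sigma_x^2-P)\,\sigma_m^2\ge\tfrac14\langle|\bq|\rangle^2 .
\label{sharp}
\end{equation}
{\it For every prescribed value of $m^2\sigma_x^2/P$ in $(1,\infty)$ there are covariant maps which approach that value while the ratio of the two sides tends to $1$.}

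\subsection{Proof of the Inequality}

The method is that of the Cram\'er--Rao bound, which \citet{Braunstein96} applied to Lorentz transformations. The term $P$ is an analogue of the spectral gap of hyperbolic space \citep{McKean70}.

By (\ref{cov}), a pure boost of $p_m$ simply boosts the distribution of $q$. Let $B_i=q^i\partial/\partial q^0+q^0\partial/\partial q^i$. Assume $\sigma_x<\infty$, and differentiate with respect to the rapidity. For every real smooth $T$ of compact support we get
\begin{equation}
2\,{\rm Re}\,\big(g_i,T(Q)f\big)=\langle B_iT\rangle .
\label{CR}
\end{equation}
The term with $w^i$ drops out, since $w^i(p_m+Q)$ is self-adjoint and commutes with $T(Q)$.

To admit arbitrary real smooth $T_i$, take a smooth cut-off $0\le\zeta\le1$ of compact support, equal to $1$ near the origin. Put $\zeta_n(q)=\zeta(q/n)$ and $g_{i,n}=\zeta_ng_i-(B_i\zeta_n)f$. The functions $B_i\zeta_n$ are uniformly bounded and tend to zero pointwise, so $g_{i,n}\to g_i$. Equation (\ref{CR}), applied to $\zeta_n^2T_i$, gives $2\,{\rm Re}\,(g_{i,n},\zeta_nT_if)=\langle\zeta_n^2B_iT_i\rangle$. Expanding $\|g_{i,n}-\zeta_nT_if\|^2\ge0$, we find
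\begin{equation}
\sum_i\|g_{i,n}\|^2\ge\Big\langle\zeta_n^2\sum_i(B_iT_i-T_i^2)\Big\rangle .
\label{square}
\end{equation}

For $a\ge0$ and $\epsilon>0$ we choose
\[
T_i=\frac{q^i}r(v+a\delta),\qquad r=\sqrt{|\bq|^2+\epsilon^2},\qquad v=\frac{q^0}r,\qquad \varrho=\frac{|\bq|^2}{r^2}.
\]
We have $B_i\delta=q^i$, $\sum_iB_i(q^i/r)=v(3-\varrho)$ and $\sum_i(q^i/r)B_iv=\varrho(1-v^2)$. Therefore
\begin{align*}
\sum_i(B_iT_i-T_i^2)&=\varrho+a\frac{|\bq|^2}r-\varrho\,a^2\delta^2+3(1-\varrho)(v^2+av\delta)\\
&\ge\varrho+a\frac{|\bq|^2}r-a^2\delta^2,
\end{align*}
because $v^2+av\delta\ge-a^2\delta^2/4$. Insert this in (\ref{square}), taking $a=0$ if $\sigma_m=\infty$. Letting $n\to\infty$ and then $\epsilon\to0$, Fatou's lemma gives
\begin{equation}
m^2\sigma_x^2\ge{\rm Prob}(\bq\ne0)+a\langle|\bq|\rangle-a^2\sigma_m^2 .
\label{linear}
\end{equation}

It remains to exclude transfers with $\bq=0$ and $q^0\ne0$. This set is disjoint from its image under any non-trivial pure boost. A vector in the corresponding spectral subspace of $Q$ is thus orthogonal to its own boosts, and vanishes by continuity of $U'$. So ${\rm Prob}(\bq\ne0)=P$. Setting $a=0$ in (\ref{linear}), and optimising over $a$, gives the two inequalities.

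\subsection{Sharpness}

Take a spinless body, fix a mass $m_*$, and put $\kappa=\epsilon m_*$ with $\epsilon$ small. Let $\mathcal K$ be the direct sum of a trivial representation and $L^2$ of the hyperboloid $q=\kappa(\sinh\eta,\bn\cosh\eta)$, with invariant measure $\cosh^2\eta\,\D\eta\,\D\Omega/4\pi$. For $m<m_*/2$ let $F(p)$ be the invariant unit vector. Otherwise let
\[
F(p)(q)=\frac{\varphi(\eta_p)}{\cosh\eta_p},\qquad \sinh\eta_p=\frac{u\cdot q}\kappa ,
\]
where $\varphi$ is real, smooth, normalised in $L^2(\mathbb R)$ and supported in $|\sinh\eta|\le1/(8\epsilon)$. Then $p+q\in\Cone$, and $V=SF$ defines a covariant map. For $m>m_*/2$ it has $P=1$ and
\[
m^2\sigma_x^2=\int(\varphi'-\varphi\tanh\eta)^2\D\eta=1+\int\varphi'^2\D\eta,\qquad
|\bq|=\kappa\cosh\eta,\qquad \delta=\kappa\sinh\eta-\frac{\kappa^2}{2m}.
\]
As $\epsilon\to0$ let $\varphi$ run through smooth truncations of the normalised function proportional to $e^{-t\cosh\eta}$, with $t>0$. In the limit $\sigma_m^2/\kappa^2=\langle\sinh^2\eta\rangle$ and $\int\varphi'^2=t^2\langle\sinh^2\eta\rangle$. Integration by parts gives $\langle\cosh\eta\rangle=2t\langle\sinh^2\eta\rangle$, so (\ref{sharp}) becomes an equality. In terms of Bessel functions $\int\varphi'^2=t\,{\rm K}_1(2t)/[2{\rm K}_0(2t)]$, which takes every positive value. Mixing with the identity map gives any $0<P<1$. This completes the proof of Result 3.

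The model of Section III is close to optimal. There $F(p)(q)=k(p+q,p)$, so $m^2\sigma_x^2$ is the mean square of the spatial part of (\ref{sum}). For $\beta\ll\alpha\ll1$ we get $m^2\sigma_x^2\simeq3\alpha^2/(4\beta^2)$, $\sigma_m\simeq m\beta$ and $\langle|\bq|\rangle\simeq m\alpha\sqrt{8/\pi}$. The ratio of the two sides of (\ref{sharp}) tends to $3\pi/8\approx1.18$.

\subsection{Decoherence and Experimental Tests}

The interference between a wave packet and its translate by $a$ is measured by $e^{ip\cdot a}$, and $\Phi$ multiplies this observable by $\langle e^{iq\cdot a}\rangle$. For a spatial separation $d$ in the rest frame, averaged over directions, the loss of coherence is
\[
G(d)=\Big\langle1-\frac{\sin(|\bq|d)}{|\bq|d}\Big\rangle\le\min\Big\{2P,\ \frac d\pi\langle|\bq|\rangle\Big\}.
\]
Here we used the elementary inequality $\sin y\ge y-y^2/\pi$ for $y\ge0$. Now let $\Phi$ be the evolution over a trace time $s$. Suppose that $G/s$, $\sigma_x^2/s$ and $\sigma_m^2/s$ have finite limits $\Gamma$, $D_x$ and $D_m$ along a sequence $s\to0$. Result 3 gives, in ordinary units,
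\begin{equation}
\Gamma(d)\le\min\Big\{\frac{2m^2c^2}{\hbar^2}D_x,\ \ \frac2\pi\,\frac{mc^2d}{\hbar^2}\sqrt{D_xD_m}\Big\}.
\label{rate}
\end{equation}
A non-zero decoherence rate thus requires diffusion of both position and rest mass. The spreading of mass which \citet{Pearle15} found in his model is a general phenomenon. Moreover a rate proportional to $d^2$ at all distances, as in the universal position localisation of \citet{Diosi89}, has no covariant version with finite $D_x$.

We end with an order of magnitude estimate, which is not a theorem. It assumes that collapse acts on a bound nucleon as it does on a free one, as in CSL, and it treats the nucleus as an oscillator well with $\hbar\omega_N\approx10$ MeV. Each collapse then adds at least $(\hbar/mc)^2$ to the mean square radius of the nucleon's orbit. The mean excitation energy is at least about
\[
\tfrac12m\omega_N^2\Big(\frac\hbar{mc}\Big)^2=\frac{(\hbar\omega_N)^2}{2mc^2}\approx50\ {\rm keV},
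\]
however large $r_C$ may be. The heat flow from the Earth is 47 TW \citep{Davies10}, or about $10^{-19}$ eV per second per nucleon. Hence $\lambda\lesssim2\times10^{-24}\,{\rm s}^{-1}$, nearly seven orders of magnitude below the conventional value. This applies to our own model if its particles are taken to be nucleons. It does not apply if collapse acts on a bound system as a whole, if the noise has memory in trace time, or if there is a preferred frame.

\bigskip
\noindent{\bf Conclusions}: Collapse in trace time does not need a preferred frame. Real functions of commuting coordinates cannot localise a particle while keeping its momentum physical, but a Gaussian in non-commuting coordinates can. The resulting law has finite heating and the one-particle CSL limit, and its flashes display the Born rule, time-like order and proper time. Covariance forces a displacement and a change of rest mass, whose least possible sizes are given by (\ref{main}). We have proved the world line estimate only for free motion, and we claim no exact microcausality. It remains to extend that estimate to interacting matter, to find a law which avoids the nuclear heating at the conventional rate, and to derive such a law from an underlying matrix dynamics.

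\end{document}
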